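\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Curves on Re-embedded Del Pezzo Surfaces\\ and the Halphen--Castelnuovo Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bp}{\mathbf{P}}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\hh}{\hfill q.e.d.\par\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.} }

\begin{document}
\maketitle

\begin{abstract}
P\u as\u arescu proved that every pair of integers $(d,g)$ in an explicit domain $D^n_1$
is the degree and genus of a smooth, irreducible, non-degenerate curve in $\bp^n$. We give
a short proof of this theorem, independent of the existence theorems of Ciliberto,
Ciliberto--Sernesi and Rathmann on which the original one rests. Outside the non-special
range, all the curves are projections of members of one explicit family of linear systems
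on del Pezzo surfaces. The proof covers a domain larger than $D^n_1$, including a part of
the domain conjectured to be lacunary. For $n=3$ it gives the existence theorem of Gruson
and Peskine.
\end{abstract}

\tableofcontents

\section{Introduction}

The ground field is algebraically closed of characteristic zero; positive characteristic
is discussed in Section 4. A {\it curve} is always projective, smooth and irreducible, and
a curve in $\bp^n$ is {\it non-degenerate} if it spans $\bp^n$. We write $[x]$ for the
greatest integer $\le x$. Other notation follows \cite{Ha}.

For $n\ge3$ and $p\ge0$, write $d-1=m_p(n+p-1)+\ep_p$ with $0\le\ep_p<n+p-1$. The
Harris--Eisenbud numbers (\cite{H}, ch.~3) are
\begin{equation*}\tag{1.1}
\begin{gathered}
\pi_p(d,n)=\binom{m_p}{2}(n+p-1)+m_p(\ep_p+p)+\mu_p,\\
\mu_p=\max\bigl(0,[(p-n+2+\ep_p)/2]\bigr).
\end{gathered}
\end{equation*}

\st{Theorem 1.1 (Castelnuovo \cite{C})} {\it The degree and genus of a non-degenerate curve
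in $\bp^n$ satisfy $d\ge n$ and $0\le g\le\pi_0(d,n)$.}
\medskip

The {\it Halphen--Castelnuovo problem} $HC(n)$ asks which of the pairs $(d,g)$ allowed by
this theorem come from a non-degenerate curve in $\bp^n$. Those which do not are the
{\it gaps}. For space curves the answer was announced by Halphen \cite{Hl} and established
in \cite{GP1}, \cite{GP2}.

\st{Theorem 1.2 (Halphen--Gruson--Peskine)} {\it No pair with $g\le\pi_1(d,3)$ is a gap for
$HC(3)$. A non-degenerate space curve of larger genus lies on a quadric.}
\medskip

Rathmann \cite{Ra} settled $n=4,5$, and Ciliberto \cite{Ci} settled $n=6$ and most of
$n=7$. For arbitrary $n$, the papers \cite{CS}, \cite{P1}, \cite{Ci} give a large region
without gaps once $d$ exceeds a quadratic function of $n$. P\u as\u arescu \cite{P} treated
the remaining degrees and showed that a domain $D^n_1$, recalled in Section 2, has no gap.

His proof quotes the cases $n\le7$. For $n\ge8$ and $d>2n$ it cuts $D^n_1$ into three parts.
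The highest genera come from a variant \cite{P2} of Ciliberto's theorem, and the lowest from
a variant \cite{P3} of the theorem of Ciliberto and Sernesi. The middle part is covered on
blow-ups of the plane at up to $2n-6$ points, by two constructions, two smoothing criteria
and several inductions.

Here we prove the whole theorem by a single construction, on blow-ups of the plane at no
more than eight points. None of the results mentioned above is used. The ideas which we
take from these papers are identified in Subsection 3.1.

\section{The functions $\al_p$ and $\Delta$; the domain $D^n_1$; the Main Theorem}

We first recall the definitions of \cite{P}, \S2. Put
$$
a_p=[(n-p)/2]+1,\qquad x_p=\left[\frac{d-a_p}{n+p-1}\right],\qquad t_p=d-1-x_p(n+p-1),
$$
\begin{equation*}\tag{2.1}
\al_p(d,n)=\binom{x_p}{2}(n+p-1)+x_p(t_p+p)+[(p-n+1+t_p)/2].
\end{equation*}
Let $k=[n/3]$ and $q=\lceil n/3\rceil$, and set
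\begin{equation*}\tag{2.2}
A(d,n)=\begin{cases}
\pi_k(d,n), & n=3k,\ 3k+1,\\
\pi_k(d,n)-\mu_k+\max(0,\ep_k-3k-1), & n=3k+2.
\end{cases}
\end{equation*}
The domain in question is
\begin{equation*}\tag{2.3}
D^n_1:\quad 0\le g\le\begin{cases}
\pi_0(d,n), & n\le d\le 2n,\\
\al_q(d,n), & 2n+1\le d<d_1(n),\\
A(d,n), & d\ge d_1(n).
\end{cases}
\end{equation*}
Here $d_1(n)\ge2n+1$ is a threshold of order $n^{3/2}$, given in \cite{P}, (2.6). Its value
will not matter, because we reach both bounds in every degree.

\st{MAIN THEOREM} {\it Let $n\ge3$ and let $d,g$ be integers such that either

i) $n\le d\le 2n$ and $0\le g\le\pi_0(d,n)$, or

ii) $d\ge2n+1$ and $0\le g\le\max\bigl(\al_q(d,n),A(d,n)\bigr)$.

\noindent Then $\bp^n$ contains a non-degenerate curve of degree $d$ and genus $g$. In
particular, $D^n_1$ contains no gap for $HC(n)$.}
\medskip

All these bounds are governed by one polynomial. Given integers $n\ge3$, $d$ and $g\ge0$, put
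\begin{equation*}\tag{2.4}
\Delta(j,\ka,r)=4(r-1)(d-jr)-\ka r^2-8(g-1).
\end{equation*}

\st{Definition 2.1} {\it A triple of integers $(j,\ka,r)$ is {\bf admissible} if
$\Delta(j,\ka,r)\ge0$ and}
\begin{equation*}\tag{2.5}
j\ge0,\quad 1\le\ka\le5,\quad 3j+\ka\ge n,\quad r\ge3,\quad r\text{ is odd if }\ka=5.
\end{equation*}

\st{Theorem A} {\it If an admissible triple exists, then $\bp^n$ contains a non-degenerate
curve of degree $d$ and genus $g$.}
\medskip

We prove Theorem A in Subsections 3.2--3.5. The Main Theorem follows from it by
substitution, in Subsection 3.6.

\section{The proof of the Main Theorem}

\subsection{Methods}

A triple $(j,\ka,r)$ has the following meaning. Take a del Pezzo surface of degree $\ka$
with a pencil of conics $|F|$, embed it by $H=-K+jF$, and look for a curve meeting the conics
in $r$ points. A class of degree $d$ then has genus $g$ exactly when a certain sum of $8-\ka$
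squares equals $\Delta(j,\ka,r)$.

This much is known. The surfaces are among the surfaces with hyperelliptic hyperplane
sections of \cite{P} (they are the $X^{3j+\ka}_{j+1}$), and those with $\ka=3,4,5$ are the ones
used in \cite{Ci}. Writing the genus in terms of a sum of squares is the method of Gruson and
Peskine \cite{GP2}, continued in \cite{Ra}, \cite{Ci} and \cite{P}; the four squares theorem
is applied in this way in \cite{P}, \S3.4. The hard part of the method is to ensure that the
class obtained contains a smooth curve.

Our contribution is a choice which removes this difficulty. Since curves can be projected,
we allow all surfaces with $3j+\ka\ge n$. Among the admissible triples we take $r$ as small as
possible, and then the degree $4j+\ka$ of the surface as large as possible. The first choice
makes the class a sum of an ample divisor and some obvious curves. The second makes it
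positive on each of those curves.

Besides Riemann--Roch, adjunction and Bertini's theorem, we use four standard facts.

\begin{itemize}
\item[(F1)] Every integer $w\ge0$ is a sum of four squares (Lagrange), and a sum of three
numbers $c(c+1)/2$ with integers $c\ge0$ (Gauss). See \cite{Se}, ch.~IV, Appendix.
\item[(F2)] Projection from a general point of $\bp^h$, $h\ge4$, maps a non-degenerate curve
isomorphically onto a non-degenerate curve of the same degree in $\bp^{h-1}$
(\cite{Ha}, IV.3.5).
\item[(F3)] A curve of genus $g$ has a very ample divisor of any degree $d\ge g+3$
(\cite{Ha}, IV.6.1, and IV.3.2 for $g\le1$).
\item[(F4)] Let $M$ be a nef divisor on a smooth projective surface, with $M^2\ge10$. If
$K+M$ is not very ample, there is an effective divisor $G\ne0$ such that either
$M\cdot G\le1$, or $M\cdot G=2$ and $G^2=0$ (Reider \cite{Re}, Theorem 1).
\end{itemize}

\subsection{The surfaces $X$; a very ampleness criterion; the genus formula}

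Let $j,\ka$ be as in (2.5), and put
$$
N=8-\ka,\qquad s=4j+\ka .
$$
Let $X$ be the blow-up of $\bp^2$ at $N+1\le8$ general points $P_0,\dots,P_N$, with exceptional
curves $E_0,\dots,E_N$ and canonical class $K$. It is a del Pezzo surface: $-K$ is ample and
$K^2=\ka$ (\cite{De}). The lines through $P_0$ give a base point free pencil $|F|$. For
$1\le i\le N$ we have $F\sim E_i+E_i'$, where $E'_i$ is the proper transform of the line
$P_0P_i$. Put
$$
H=-K+jF,\qquad R_i=E_i'-E_i\sim F-2E_i\quad(1\le i\le N).
$$
Then $H^2=s$, the class $R_i$ is orthogonal to $E_l$ and $E_l'$ for $l\ne0,i$, and the other
intersection numbers which we need are
$$
\begin{array}{c|ccccc}
 & -K & F & E_0 & E_i & E_i'\\ \hline
-K & \ka & 2 & 1 & 1 & 1\\
F & 2 & 0 & 1 & 0 & 0\\
H & s-2j & 2 & j+1 & 1 & 1\\
R_i & 0 & 0 & 1 & 2 & -2
\end{array}
$$

The next criterion is a special case of a theorem of Homma \cite{Hm}.

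\st{Lemma 3.2.1} {\it A divisor $D$ on $X$ is very ample if $D+K$ is nef and $-K\cdot D\ge3$.}

\pf The divisor $M=D-K=(D+K)-2K$ is ample, and $M^2=(D+K)^2-4K\cdot D\ge12$. If $D$ is not very
ample, take $G$ as in (F4). Since $M\cdot G\ge-2K\cdot G\ge2$, we must have $K\cdot G=-1$ and
$G^2=0$. But $G^2+K\cdot G$ is even. \hh

\st{Corollary 3.2.2} {\it The system $|H|$ embeds $X$ in $\bp^h$ for some $h\ge n$.}

\pf The class $H+K=jF$ is nef. Also $-K\cdot H=\ka+2j\ge3$, because either $j\ge1$ or
$\ka\ge n\ge3$. So $H$ is very ample. As $h^2(H)=h^0(K-H)=0$, Riemann--Roch gives
$h^0(H)-1\ge\frac12(H^2-K\cdot H)=3j+\ka\ge n$. \hh

Here is the genus formula in the form given to it by Gruson and Peskine.

\st{Lemma 3.2.3} {\it If $D\cdot H=d$ and $D\cdot F=r$, then}
$$
8\bigl(p_a(D)-g\bigr)=\Delta(j,\ka,r)-\sum_{i=1}^N(D\cdot R_i)^2 .
$$

\pf Put $e=-K\cdot D=d-jr$. The space $\mathrm{Pic}(X)\otimes\mathbf{Q}$, of dimension $N+2$, is
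the orthogonal sum of the plane $\langle K,F\rangle$ and the lines $\langle R_i\rangle$, and
$R_i^2=-4$. The component of $D$ in this plane is $-\frac r2K+\frac{2e-\ka r}{4}F$, whose square
is $re-\ka r^2/4$. Hence $4D^2=4re-\ka r^2-\sum(D\cdot R_i)^2$. Substitute this in the adjunction
formula $8(p_a(D)-1)=4D^2-4e$. \hh

\subsection{Numerical properties of $\Delta$; extremal triples}

The following identities are immediate from (2.4).
\begin{align*}
\Delta(j,\ka+1,r)&=\Delta(j,\ka,r)-r^2, \tag{3.3.1}\\
\Delta(j+1,\ka-3,r)&=\Delta(j,\ka,r)-r^2+4r, \tag{3.3.2}\\
\Delta(j,\ka,r+1)&=\Delta(j,\ka,r)+4d-2sr-\ka, \tag{3.3.3}\\
\Delta(j,\ka,3)&=8(d-g-3j-\ka)+8-\ka. \tag{3.3.4}
\end{align*}

Call an admissible triple {\it extremal} if $r$ is minimal among all admissible triples, and
$s=4j+\ka$ is maximal among the admissible triples with this $r$. For fixed $r$, the
inequality $\Delta\ge0$ bounds $j$. So an extremal triple exists whenever an admissible one
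does.

\st{Lemma 3.3.1} {\it Let $(j,\ka,r)$ be extremal, with $r\ge4$. Write $r=2m+\de$ with
$\de\in\{0,1\}$, and put
$$
v=d-ms+2j-\de(j+1).
$$
Then there are integers $c_1,\dots,c_N$ and an integer $b\ge0$ such that}
$$
\sum_{i=1}^N(2c_i+\de)^2=\Delta(j,\ka,r)<r^2,\qquad 2b+\sum_{i=1}^N|c_i|=v .
$$

\pf Write $\Delta=\Delta(j,\ka,r)$. Consider the triple $(j,\ka+1,r)$ if $\ka\le3$, and
$(j+1,\ka-3,r)$ if $\ka\ge4$. It satisfies (2.5) and has $s+1$ in place of $s$. By maximality it
is not admissible, so (3.3.1) or (3.3.2) gives $\Delta<r^2$.

The triple $(j,\ka,2m-1)$ also satisfies (2.5), so $\Delta(j,\ka,2m-1)<0$ by minimality of $r$.
Applying (3.3.3) once if $\de=0$ and twice if $\de=1$, we get
\begin{equation*}\tag{3.3.5}
\Delta<\begin{cases}
4(d-ms)+8j+\ka=4v+\ka, & \de=0,\\
8(d-ms)+8j=8v+8, & \de=1.
\end{cases}
\end{equation*}

{\it Case $\de=0$.} Here $\ka\le4$, so $N\ge4$. We have $\Delta=4w$, where
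$$
w=(2m-1)(d-2jm)-\ka m^2-2(g-1)\equiv d-\ka m\equiv v\pmod 2 ,
$$
and $0\le w\le v$ by (3.3.5). By (F1), write $w=\sum c_i^2$. Then $\sum|c_i|\le w\le v$, and these
three numbers have the same parity. Take $b=(v-\sum|c_i|)/2$.

{\it Case $\de=1$.} Here $\Delta\equiv-\ka\equiv N\pmod8$ and $3\le N\le7$. So $\Delta=8w+N$ with
$w\ge0$, and $w\le v$ by (3.3.5). By (F1), write $w=\sum c_i(c_i+1)/2$ with all $c_i\ge0$. Then
$\sum(2c_i+1)^2=\Delta$ and $\sum c_i\le w\le v$. If $v-\sum c_i$ is odd, replace $c_1$ by $-1-c_1$.
This preserves $(2c_1+1)^2$ and increases $|c_1|$ by one. Now $v-\sum|c_i|$ is even and
non-negative, and we take $b$ to be half of it. \hh

\subsection{A very ample divisor of degree $d$ and arithmetic genus $g$}

\st{Proposition 3.4.1} {\it In the situation of Lemma 3.3.1, let $X$ and $H$ be attached to
$(j,\ka)$ as in Subsection 3.2. Then the divisor
$$
D=-K+(m-1)H+bF+\de E_0+\sum_{c_i>0}c_iE_i+\sum_{c_i<0}|c_i|E_i'
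$$
is very ample, and $D\cdot F=r$, $D\cdot H=d$, $p_a(D)=g$.}

\pf The table in Subsection 3.2 gives
$$
D\cdot F=2m+\de=r,\qquad D\cdot R_i=2c_i+\de,
$$
$$
D\cdot H=(s-2j)+(m-1)s+\de(j+1)+v=d .
$$
So $p_a(D)=g$ by Lemmas 3.2.3 and 3.3.1.

Since $m\ge2$, we have $-K\cdot D\ge-K\cdot H\ge3$. By Lemma 3.2.1 it remains to see that $D+K$ is
nef. This divisor is the sum of the nef divisor $(m-1)H+bF$ and an effective divisor
supported on the curves $E_0,E_i,E_i'$, so only these curves have to be tested. First,
$(D+K)\cdot E_0\ge m-1-\de\ge0$. Next, $|D\cdot R_i|<r$ by Lemma 3.3.1, so the integers
$$
D\cdot E_i=\tfrac12(r-D\cdot R_i),\qquad D\cdot E_i'=\tfrac12(r+D\cdot R_i)
$$
are at least $1$, while $K\cdot E_i=K\cdot E_i'=-1$. \hh

\subsection{Curves of degree $d$ and genus $g$; the proof of Theorem A}

By (F2) it suffices to find a non-degenerate curve of degree $d$ and genus $g$ in some $\bp^h$
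with $h\ge n$. Choose an extremal triple $(j,\ka,r)$.

If $r=3$, then (3.3.4) and $8-\ka<8$ give $d-g\ge3j+\ka\ge n\ge3$. By (F3), any curve of genus $g$
has a very ample divisor of degree $d$. Its complete linear system has dimension
$h\ge d-g\ge n$.

If $r\ge4$, take $D$ as in Proposition 3.4.1. By Bertini's theorem (\cite{Ha}, II.8.18 and
III.7.9.1), a general $C\in|D|$ is smooth and irreducible. It has genus $g$, and it has degree
$d$ in the embedding $X\subset\bp^h$ of Corollary 3.2.2. Finally, $F$ is nef and
$(H-C)\cdot F=2-r<0$. So $|H-C|$ is empty, and no hyperplane contains $C$. \hh

\subsection{Conclusion}

It remains to recognize the bounds of Section 2 in the values of $\Delta$. For $p\in\{k,q\}$ put
$$
j=p-1\ge0,\qquad \ka=n-3j,\qquad\text{so that}\quad s=n+p-1 .
$$
For $p=q$ we have $\ka\in\{1,2,3\}$. For $p=k$ we have $\ka=3,4,5$ according as
$n=3k,\,3k+1,\,3k+2$.

\st{Lemma 3.6.1} {\it Let $x,t$ be integers with $d-1=xs+t$, and put
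$Q=\binom x2s+x(t+p)$. Then}
\begin{align*}
\Delta(j,\ka,2x+1)&=8(Q-g)+8-\ka,\\
\Delta(j,\ka,2x+2)&=8\bigl(Q+\tfrac12(p-n+2+t)-g\bigr),\\
\Delta(j,\ka,2x+3)&=8(Q+t-n+1-g)+8-\ka .
\end{align*}

\pf By (2.4),
$$
\Delta(j,\ka,2x+1)=8\Bigl(x(d+j)-\tbinom{x+1}{2}s-g\Bigr)+8-\ka ,
$$
and $d+j=xs+t+p$. This is the first formula. By (3.3.3), the next two increments are
$4(t+1)-2s-\ka$ and $4(t+1)-4s-\ka$. The other formulas follow, since $s+\ka=2(n-p+1)$ and
$3s+\ka=4n$. \hh

\st{Proof of the Main Theorem} By Theorem A, we only need an admissible triple.

i) Here $\pi_0(d,n)=d-n$ for $d<2n$, and $\pi_0(2n,n)=n+1$. Take $p=q$. If $g\le d-n$, then
$(j,\ka,3)$ is admissible by (3.3.4). If $(d,g)=(2n,n+1)$, then $(j,\ka,4)$ is admissible, because
$\Delta(j,\ka,4)=12d-16n-8(g-1)=0$.

ii) For $p\in\{k,q\}$ we have $1+s\le a_p+s\le(3n+p)/2<d$. Hence $m_p\ge1$ and $x_p\ge1$, and all
the values of $r$ below are at least $3$. We apply Lemma 3.6.1.

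Suppose $g\le\al_q(d,n)$. Take $p=q$ and $(x,t)=(x_q,t_q)$. By (2.1), $g\le Q+\frac12(p-n+1+t)$.
So $(j,\ka,2x+2)$ is admissible.

Suppose $g\le A(d,n)$. Take $p=k$ and $(x,t)=(m_k,\ep_k)$. If $n=3k$ or $3k+1$, then $\ka\le4$ and
$g\le Q+\max\bigl(0,\frac12(p-n+2+t)\bigr)$. So $(j,\ka,2x+1)$ or $(j,\ka,2x+2)$ is admissible. If
$n=3k+2$, then $\ka=5$ and $g\le Q+\max(0,t-n+1)$. So $(j,\ka,2x+1)$ or $(j,\ka,2x+3)$ is
admissible. \hh

\section{Comments and further developments; the lacunary domain}

\hspace*{\parindent}1) The characteristic entered only through (F4), in Lemma 3.2.1. Over any
algebraically closed field, an ample divisor on a del Pezzo surface is very ample, except for
$-K$ in degree $2$ and $-K$, $-2K$ in degree $1$ (\cite{Hm}). The exceptions have $-K\cdot D\le2$.
So Lemma 3.2.1, Theorem A and the Main Theorem hold in every characteristic.

2) For $n=3$ we have $A(d,3)=\pi_1(d,3)$, and we recover the first assertion of Theorem 1.2.
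The quartic surfaces with a double line, which supply the low genera in \cite{GP2}, are not
needed.

3) In \cite{P}, \S4, it is conjectured that the region $D^n_2$ lying between $D^n_1$ and the
Castelnuovo bound is the right lacunary domain. One of the two parts into which it is
divided there is
$$
\al_q(d,n)<g\le A(d,n),\qquad 2n+1\le d<d_1(n).
$$
By the Main Theorem, this part contains no gap at all. For example, take $n=300$ and $d=899$.
Then $d_1(n)>3000$, $\al_q(d,n)=749$ and $A(d,n)=799$. The fifty genera $750,\dots,799$ give pairs
outside $D^n_1$, and all of them occur. This does not conflict with the expectation in \cite{P}
that some of these genera are missing on a fixed surface in $\bp^n$, since our surface varies
with $(d,g)$. The gaps for $HC(n)$ with $d\ge2n+1$ must therefore be sought above
$\max(\al_q,A)$. We do not attempt to classify them.

\end{document}
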